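\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,fullpage}
\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{exs}[equation]{Examples}
\newcommand{\g}{\mathfrak g}
\newcommand{\te}{\mathfrak t}
\newcommand{\ut}{\mathfrak u}
\newcommand{\n}{\mathfrak n}
\newcommand{\bk}{\Bbbk}
\newcommand{\K}{\mathcal K}
\newcommand{\xk}{x_{\mathcal K}}
\newcommand{\co}{\mathcal O}
\newcommand{\cs}{\mathcal S}
\newcommand{\lb}{\lambda}
\newcommand{\ap}{\alpha}
\newcommand{\vp}{\varpi}
\newcommand{\esi}{\varepsilon}
\newcommand{\ov}{\overline}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\ad}{ad}

\begin{document}
\title{Spherical nilpotent orbits and the least generalised exponent}
\author{Claude}
\date{Autonomous unpublished manuscript}
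\maketitle

\section*{Introduction}

Throughout, $G$ is a simply connected simple algebraic group with Lie algebra $\g$, and the ground field $\bk$ is algebraically closed of characteristic zero. By Kostant \cite{K63}, the simple module $V_\lb$ occurs in $\bk[\g]=\cs(\g)$ exactly when $\lb$ lies in the root lattice $Q$. The degrees in which it occurs among the harmonic polynomials are its \emph{generalised exponents}. Kostant showed that the largest of them is the height of $\lb$. This paper is about the least one,
\[
 m(\lb)=\min\{d\mid V_\lb\subset \cs^d(\g)\}.
\]
Knowing $m(\lb)$ amounts to knowing the degree of the Kazhdan--Lusztig polynomial $P_{0,\lb}$ of the affine Grassmannian \cite{Lu}. The general formula for the exponents is an alternating sum, from which $m(\lb)$ cannot be read off. There are tableau formulas in the classical types \cite{JK,LL}, and Lecouvey and Lenart \cite{LL} used theirs to find $m(\lb)$ for $\mathfrak{sp}_{2n}$. For the exceptional algebras, we know only of results on particular modules, such as the small ones \cite{Br}.

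Our starting point is Panyushev's computation of the covariants on spherical nilpotent orbits \cite{P02}. He found the degrees in which the fundamental modules of $\mathrm E_8$ occur on the model orbit of \cite{AHV}. It turns out that these degrees govern the whole polynomial ring: for every dominant weight of $\mathrm E_8$,
\[
 m\Bigl(\sum a_i\vp_i\Bigr)=2a_1+4a_2+5a_3+7a_4+6a_5+4a_6+3a_7+a_8 .
\]
In general, let $\xk$ be half the sum of the coroots of the Kostant cascade. We prove that $m(\lb)\ge\la\lb,\xk\ra$ for all $\g$ and $\lb$ (Theorem~\ref{bound}). We also prove that a nilpotent orbit is spherical if and only if all its covariants attain this bound (Theorem~\ref{spherical}). Neither proof uses a classification. If $\g$ is simply laced, then $m(\lb)=\la\lb,\xk\ra$ exactly when $V_\lb$ is self-dual. Our main result, Theorem~\ref{main}, gives \emph{a closed formula for $m(\lb)$, for every dominant $\lb\in Q$, in every simple Lie algebra other than $\mathfrak{sl}_n$}, and for the self-dual modules of $\mathfrak{sl}_n$.

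In Section~\ref{monoids}, we turn to Panyushev's conjecture \cite[5.12]{P02} that the monoid $\Gamma(\co)$ of highest weights in $\bk[\co]$ is saturated for every nilpotent orbit $\co$. This means that $\Gamma(\co)$ contains all dominant weights of the group $\mathbb Z\Gamma(\co)$. Costantini \cite{Co} proved it for spherical orbits. We show that the conjecture is false in general and true in types $\mathrm D_{2n}$, $\mathrm E_7$, $\mathrm E_8$. For self-dual weights, it is true in all simply laced types, and true up to a factor $2$ in the others. The positive results hold for any quasi-affine Hamiltonian $G$-variety. For instance, such a variety of $\mathrm E_8$ has one of only five weight monoids, namely those of the spherical nilpotent orbits. In Section~\ref{appl}, we deduce a sharp estimate for commutators in compact Lie algebras.

Two problems are not solved here. We have no closed formula for the non-self-dual modules of $\mathfrak{sl}_n$, and our description of $\Gamma(\co)$ is complete only in types $\mathrm A_1$, $\mathrm D_{2n}$, $\mathrm E_7$, $\mathrm E_8$.

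\smallskip
\emph{Notation.} We fix a Borel subgroup $B=TU$, with Lie algebra $\te\oplus\ut$. The root system is $\Delta$, the highest root is $\theta$, and $e_\gamma$ is a root vector. The form $e_\gamma^*\in\g^*$ equals $1$ on $e_\gamma$ and kills $\te$ and the other root vectors. Simple roots $\ap_i$, fundamental weights $\vp_i$ and coordinates $\esi_i$ are as in Bourbaki; the numbering in \cite{P02} is different. We write $\lb=\sum a_i\vp_i$ and $\supp\lb=\{i\mid a_i\ne0\}$. The set of dominant weights in $Q$ is $Q_+$, and $\lb$ is \emph{self-dual} if $w_0\lb=-\lb$. The Killing form identifies $\g$ with $\g^*$. A \emph{covariant} on a $G$-variety $X$ is a nonzero $T$-eigenvector in $\bk[X]^U$, and $\Gamma(X)$ is the set of weights of covariants.

\section{The Kostant cascade and degrees of covariants}\label{cascade}

The cascade $\K\subset\Delta^+$ is defined recursively. Take $\theta$, pass to the irreducible components of $\Delta\cap\theta^\perp$, take their highest roots, and continue. Thus each $\beta\in\K$ is the highest root of an irreducible subsystem $\Delta_\beta$. Put $H_\beta=\{\gamma\in\Delta_\beta\mid(\gamma,\beta)>0\}$. We use the following results of Joseph and Kostant \cite{Jo,K12}.
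\begin{itemize}
\item[(K1)] The roots in $\K$ are pairwise strongly orthogonal, $\Delta^+=\bigsqcup_{\beta\in\K}H_\beta$, and $w_0=\prod_{\beta\in\K}s_\beta$. Hence $\K$ spans the space of self-dual weights.
\item[(K2)] The $B$-orbit of $\xi_0=\sum_{\beta\in\K}e_\beta^*$ is open in $\ut^*$.
\item[(K3)] Every dominant weight in $\mathbb Z\K$ is a weight of $\cs(\ut)^U$.
\end{itemize}
Following \cite{P23}, put $\xk=\frac12\sum_{\beta\in\K}\beta^\vee$. Then $\la\beta,\xk\ra=1$ for all $\beta\in\K$.

\begin{lem}\label{degree}
Let $c\ne0$ be a $U$-invariant rational function on $\ut^*$, of weight $\lb$ and homogeneous of degree $d$. Then $d=\la\lb,\xk\ra$.
\end{lem}
\begin{proof}
By (K2), $c$ is defined and nonzero at $\xi_0$. The one-parameter subgroup $2\xk$ acts on $\xi_0$ by the scalar $t^{-2}$. Evaluating $c$ at $t^2\xi_0$ in two ways gives the claim.
\end{proof}

The values of the roots on $\xk$ were studied in \cite{P23}. We need only the following.

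\begin{lem}\label{bessel}
If $\gamma\in\Delta^+$, then $\la\gamma,\xk\ra\ge-1$. In case of equality, $\gamma$ is self-dual.
\end{lem}
\begin{proof}
Put $n_\beta=\la\gamma,\beta^\vee\ra$. By Bessel's inequality,
$\sum_{\beta\in\K}|n_\beta|\le\sum_{\beta\in\K} n_\beta\la\beta,\gamma^\vee\ra\le4$,
and the last inequality is strict unless $\gamma$ lies in the span of $\K$. By (K1), some $n_\beta$ is positive. Hence $\sum n_\beta\ge1-3=-2$, and equality forces $\sum|n_\beta|=4$.
\end{proof}

Call $S\subset\K$ \emph{initial} if $\beta\in S$ and $\Delta_{\beta'}\supset\Delta_\beta$ imply $\beta'\in S$. Then $\bigcup_{\beta\in S}H_\beta$ is the set of roots of the nilradical of a standard parabolic subalgebra. Let $L_S$ be the corresponding Levi subgroup, and put
\[
 N_S=\bigcup_{\beta\in S}(H_\beta\setminus\{\beta\}),\qquad
 \Sigma_S=\{\xi\in\g^*\mid \xi(e_\gamma)=0 \text{ for all }\gamma\in N_S\}.
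\]

\begin{lem}\label{slice}
The space $\Sigma_S$ is stable under $L_S$ and under the root subgroups $U_\beta$, $\beta\in S$. No covariant on $\g$ vanishes identically on $\Sigma_S$.
\end{lem}
\begin{proof}
These groups preserve the nilradical. A root of $S$ is strongly orthogonal to the roots of $L_S$ and to the other roots of $S$. Therefore they also preserve the span of the $e_\gamma$, $\gamma\in N_S$. Next, $\Sigma_S$ contains the inverse image of $T{\cdot}\xi_0$ under $\g^*\to\ut^*$. So $U{\cdot}\Sigma_S$ is dense in $\g^*$ by (K2).
\end{proof}

The coordinates on $\Sigma_S$ are a basis of $\te$ and the $e_\gamma$ with $\gamma\in\Delta\setminus N_S$. Put $x_S=\frac12\sum_{\beta\in S}\beta^\vee$. We say that a coordinate of weight $\gamma$ has \emph{excess} $1-\la\gamma,x_S\ra$. Then a monomial of degree $d$ and weight $\lb$ has total excess $d-\la\lb,x_S\ra$.

\begin{thm}\label{bound}
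{\rm(i)} We have $m(\lb)\ge\la\lb,\xk\ra$ for all $\lb\in Q_+$. If equality holds, then $\lb$ is self-dual.

{\rm(ii)} If $\lb$ is any self-dual dominant weight, then $m(2\lb)=\la2\lb,\xk\ra$.
\end{thm}
\begin{proof}
(i) Restrict a covariant of weight $\lb$ and degree $m(\lb)$ to $\Sigma_\K$. The coordinates $e_\beta$, $\beta\in\K$, have excess $0$, and those from $\te$ have excess $1$. The remaining ones are the $e_{-\gamma}$, $\gamma\in\Delta^+$, of excess $1+\la\gamma,\xk\ra$. By Lemma~\ref{bessel}, all excesses are non-negative, and the coordinates of excess $0$ have self-dual weights. Since the restriction is nonzero, both claims follow.

(ii) We have $2\lb=\sum_{\beta\in\K}\la\lb,\beta^\vee\ra\beta$. Apply (K3) and Lemma~\ref{degree}.
\end{proof}

For weights that are not self-dual, we shall need smaller slices.

\begin{lem}\label{refined}
Let $S$ be initial, let $y\in\te_{\mathbb Q}$, and put $D=\{\eta\in\Delta\setminus N_S\mid\la\eta,y\ra>1\}$. Suppose that to each $\eta\in D$ is assigned a positive root $\gamma_\eta$ which belongs to $S$ or is a root of $L_S$. Suppose also that some $\xi\in\Sigma_S$ kills all $e_\eta$, $\eta\in D$, and that the matrix $\bigl(\xi([e_{\gamma_\eta},e_{\eta'}])\bigr)_{\eta,\eta'\in D}$ is invertible. Then $m(\lb)\ge\la\lb,y\ra$ for all $\lb\in Q_+$.
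\end{lem}
\begin{proof}
Let $\Sigma\subset\Sigma_S$ be the zero set of the $e_\eta$, $\eta\in D$. The action map $\prod_\eta U_{\gamma_\eta}\times\Sigma\to\Sigma_S$ is submersive at $(1,\xi)$. Hence no covariant vanishes on $\Sigma$. It remains to note that the weight of each coordinate on $\Sigma$ takes a value $\le1$ on $y$.
\end{proof}

In all applications, $\xi$ is the sum of the $e^*_\rho$, where $\rho$ runs over the set $\{\eta+\gamma_\eta\mid \eta\in D\}$.

\section{A characterisation of spherical nilpotent orbits}

Let $X$ be a smooth irreducible quasi-affine $G$-variety. Put $\supp X=\bigcup_{\lb\in\Gamma(X)}\supp\lb$. Let $P_X$ be the standard parabolic subgroup whose Levi factor has the simple roots $\ap_i$, $i\notin\supp X$. Write $N_X$ for its unipotent radical and $\n_X$ for the Lie algebra of $N_X$. The local structure theorem (\cite{BLV}, \cite[\S4]{Ti}) gives:
\begin{equation}\label{LS}
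\text{on a dense open subset of $X$, the group $N_X$ acts freely, with the same orbits as $U$.}
\end{equation}
We call $X$ \emph{Hamiltonian} if it carries an invariant symplectic form with an equivariant moment map $\mu:X\to\g^*$. The Hamiltonian vector field of $\mu^*a$, $a\in\g$, is then $z\mapsto a{\cdot}z$. By \eqref{LS}, the map $X\to\n_X^*$ is generically submersive. Therefore
\begin{equation}\label{inj}
 \mu^*:\cs(\n_X)\to\bk[X]\quad\text{is injective.}
\end{equation}
A nilpotent orbit $\co$ is Hamiltonian. The algebra $\bk[\co]$ is graded by dilations, and its Poisson bracket has degree $-1$.

\begin{thm}\label{spherical}
The following conditions on a nilpotent orbit $\co$ are equivalent:
\begin{itemize}
\item[(i)] $\co$ is spherical;
\item[(ii)] each simple $G$-module occurs in at most one degree of $\bk[\co]$;
\item[(iii)] the algebra $\bk[\co]^U$ is Poisson commutative;
\item[(iv)] every homogeneous covariant on $\co$ of weight $\lb$ has degree $\la\lb,\xk\ra$.
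\end{itemize}
\end{thm}
\begin{proof}
A quasi-affine variety is spherical if and only if its coordinate ring is multiplicity free. So each of (i) and (iv) implies (ii). If $f,g$ are homogeneous covariants, then $fg$ and $\{f,g\}$ have the same weight and different degrees. Hence (ii) implies (iii).

Assume (iii). The algebra $\bk[\co]^U$ generates the field $\bk(\co)^U$. Therefore, at a generic point $z$, the common kernel of the differentials of its elements is $\ut{\cdot}z=\n_\co{\cdot}z$. By (iii), the Hamiltonian vector of any $f\in\bk[\co]^U$ lies in this kernel. This means that $df_z$ is a linear combination of the $da_z$, $a\in\n_\co$. Thus $f$ is algebraic over the field of fractions $F$ of $\cs(\n_\co)$. By \eqref{inj}, $F$ is a subfield of both $\bk(\co)$ and $\bk(\ut^*)$. It is stable under $B$ and under dilations.

Let $f$ be a covariant of weight $\lb$ and degree $d$, and let $s$ be the degree of its minimal polynomial over $F$. That polynomial is unique, so its constant term is a nonzero $U$-invariant of weight $s\lb$ and degree $sd$. Lemma~\ref{degree} now gives (iv).

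Finally, if $f_1,f_2$ are covariants of the same weight, then the minimal polynomial of $f_1/f_2$ has $B$-invariant coefficients. These are constant by (K2), and so is $f_1/f_2$. This gives (i).
\end{proof}

Condition (iv) accounts for all the degrees computed in \cite[5.9 and Table~2]{P02}.

\section{On weight monoids of Hamiltonian varieties}\label{monoids}

In this section, $X$ is a smooth irreducible quasi-affine Hamiltonian $G$-variety. Examples are adjoint orbits, symplectic representations, and cotangent bundles of smooth affine $G$-varieties.

\begin{thm}\label{double}
If $\lb$ is a self-dual dominant weight and $\supp\lb\subset\supp X$, then there is a covariant $f$ on $\g$ of weight $2\lb$ such that $\mu^*f\ne0$. In particular, if $w_0=-1$, then the cone spanned by $\Gamma(X)$ is a face of the Weyl chamber.
\end{thm}
\begin{proof}
By (K3), there is a covariant $f\in\cs(\ut)$ of weight $2\lb$. The line $\bk f$ is stable under $P_X$. If $w$ is the longest element of the Weyl group of the Levi factor of $P_X$, it follows that $f\in\cs(\ut)\cap\cs(w\ut)=\cs(\n_X)$. Now use \eqref{inj}.
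\end{proof}

To remove the factor $2$, we need the weight monoids of the spherical orbits. They are listed in \cite[Tables 1, 2]{P02}. Table~2 is partly conjectural there; the monoids of all spherical orbits and of their closures were later determined in \cite{Co}. For simply laced $\g$ and a spherical nilpotent orbit $\co$, the result reads
\begin{equation}\label{known}
 \Gamma(\ov\co)=\Gamma(\co)=\{\lb\in Q_+\mid \lb\text{ is self-dual and }\supp\lb\subset\supp\co\}.
\end{equation}
We use the following supports. In the classical cases, we write $\lb=\sum\lb_i\esi_i$, with $\sum\lb_i=0$ for $\mathfrak{sl}_n$.
\begin{itemize}
\item For the orbit $(2^r,1^{n-2r})$ in $\mathfrak{sl}_n$, the condition is $\lb_{r+1}=\dots=\lb_{n-r}=0$.
\item For the orbit $(3,2^{2t},1^l)$ in $\mathfrak{so}_{2n}$, the condition is $\lb_i=0$ for $i>2t+2$.
\item For $3\mathrm A_1$ in $\mathrm E_6$ and $4\mathrm A_1$ in $\mathrm E_7$, $\mathrm E_8$, there is no condition.
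\item For $(3\mathrm A_1)'$ in $\mathrm E_7$ and $3\mathrm A_1$ in $\mathrm E_8$, the support has four elements.
\end{itemize}
In particular, each simply laced $\g$ has a spherical nilpotent orbit whose closure carries every self-dual $V_\lb$, $\lb\in Q_+$.

\begin{thm}\label{ham}
Let $\g$ be simply laced and let $\lb\in Q_+$ be self-dual. Then $\lb\in\Gamma(X)$ if and only if $\supp\lb\subset\supp X$. In that case, there is a spherical nilpotent orbit $\co'$ such that $\lb\in\Gamma(\co')\subset\Gamma(X)$.
\end{thm}
\begin{proof}
Suppose $\lb\ne0$ and $\supp\lb\subset\supp X$.

$1^o$. We first reduce to a nilpotent orbit. Take $f$ as in Theorem~\ref{double} and $z\in\mu(X)$ with $f(z)\ne0$. Put $Y=\ov{G{\cdot}z}$. Then $2\lb\in\Gamma(Y)\subset\Gamma(X)$. The graded algebra $A$ associated with the degree filtration of $\bk[Y]$ is isomorphic to $\bk[Y]$ as a $G$-module. It is a quotient of $\bk[\g]$ supported on the nilpotent cone, since invariants are constant on $Y$. The algebra $\bigoplus_{j\ge0}A^U_{j\lb}$ is finitely generated and infinite-dimensional. So it has a non-nilpotent element of weight $j\lb$ for some $j>0$. Thus there is a nilpotent orbit $\co=G{\cdot}e$ with
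\[
 j\lb\in\Gamma(\ov\co)\subset\Gamma(X).
\]

$2^o$. By \eqref{known}, it suffices to find a spherical orbit $\co'\subset\ov\co$ with $\supp\lb\subset\supp\co'$. We may assume that $\co$ is not spherical. In the classical cases, $r$ denotes the rank of the matrix $e$. For the closure order, see \cite{CM} and \cite[13.4]{Ca}.

For $\mathfrak{sl}_n$, the functions on matrices of rank $\le r$ form the sum of the modules $\cs_\nu(\bk^n)\otimes\cs_\nu(\bk^n)^*$, where $\nu$ has at most $r$ parts and $\cs_\nu$ is the Schur functor. Hence $\lb_{r+1}\le0\le\lb_{n-r}$. Take $\co'=(2^s,1^{n-2s})$ with $s=\min\{r,\lfloor n/2\rfloor\}$.

For $\mathfrak{so}_{2n}$, the number $r$ is even and $e^2\ne0$. The functions on skew matrices of rank $\le r$ form a sum of modules $\cs_\nu(\bk^{2n})$, where $\nu$ has at most $r$ parts. Hence $\lb_i=0$ for $i>r$. Also $\lb_n=0$ if $n$ is odd, since $\lb$ is self-dual. Take $\co'=(3,2^{2t},1^l)$ with $2t+2=\min\{r,2\lfloor n/2\rfloor\}$.

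In $\mathrm E_6$, the closure of $\co$ contains $3\mathrm A_1$. In $\mathrm E_7$ and $\mathrm E_8$, it contains $4\mathrm A_1$ unless $\co=\mathrm A_2$. In this last case, it contains $(3\mathrm A_1)'$, respectively $3\mathrm A_1$, and $\Gamma(\co)$ spans a space of dimension $4$ \cite[4.6(2)]{P02}. So the two orbits have the same support.
\end{proof}

\begin{cor}\label{conj}
If $\g$ is of type $\mathrm D_{2n}$, $\mathrm E_7$ or $\mathrm E_8$, then the weight monoid of every nilpotent orbit is saturated and coincides with that of a spherical one. For $\mathrm E_8$, the monoid $\Gamma(X)$ is generated by one of the five sets
\[
 \varnothing,\quad\{\vp_8\},\quad\{\vp_1,\vp_8\},\quad\{\vp_1,\vp_6,\vp_7,\vp_8\},\quad\{\vp_1,\dots,\vp_8\}.
\]
\end{cor}
\begin{proof}
Here all weights in question are self-dual and lie in $Q$. Apply Theorem~\ref{ham} to a weight of maximal support.
\end{proof}

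\begin{exs}
Neither hypothesis of Theorem~\ref{ham} can be dropped. Each of the following is a counterexample to \cite[5.12]{P02}. Similar effects for Levi subgroups appear in Smilga's tables \cite{Sm}.

1. Let $\co$ be the subregular orbit in $\mathfrak{sl}_n$, $n\ge4$. The function $\det\bigl((x^k)_{n+1-i,1}\bigr)_{i,k=1}^j$ is a covariant on $\g$ of weight $j\vp_1+\vp_{n-j}$. It is nonzero on $\co$ exactly when $j\le n-2$. Taking $j=2$ and $j=n-2$, and subtracting $\vp_2+\vp_{n-2}\in\Gamma(\co)$, we get $n\vp_1\in\mathbb Z\Gamma(\co)$. But $V_{n\vp_1}$ occurs only once on the nilpotent cone, namely for $j=n-1$. As $\ov\co$ is normal, $n\vp_1\notin\Gamma(\co)$.

2. Let $\co=G{\cdot}e$ be the subregular orbit in $\mathrm G_2$, so that $e$ is regular in $\mathfrak{sl}_3\subset\g$. Then $2\vp_1\in\Gamma(\co)$ by Theorem~\ref{double}. Also $3\vp_1\in\Gamma(\co)$, by the covariant $(\ad x)^3$ discussed in the next section. The centraliser of $e$ contains the centre of $SL_3$ and an element of $N_G(SL_3)\setminus SL_3$. The former fixes only a line in $V_{\vp_1}$, and the latter acts on this line by $-1$. Hence $\vp_1\notin\Gamma(\co)$.
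\end{exs}

\section{The least generalised exponent}

In the classical types, we have
\[
\begin{array}{ll}
\mathfrak{sl}_n:\ \la\lb,\xk\ra=\frac12\sum_{i\le n/2}(\lb_i-\lb_{n+1-i}),\quad&
\mathrm B_n:\ \la\lb,\xk\ra=\sum_{i\text{ odd}}\lb_i,\\[1ex]
\mathrm C_n:\ \la\lb,\xk\ra=\frac12\sum_i\lb_i,&
\mathrm D_n:\ \la\lb,\xk\ra=\sum_{i\text{ odd},\ i<n}\lb_i.
\end{array}
\]
In the exceptional types, the numbers $\la\vp_i,\xk\ra$ are as follows.
\[
\begin{array}{|c|c|c|c|c|}\hline
\mathrm G_2&\mathrm F_4&\mathrm E_6&\mathrm E_7&\mathrm E_8\\ \hline
\rule[-1.4ex]{0pt}{4ex}1,1&1,3,2,1&1,1,2,3,2,1&1,\frac52,3,4,\frac72,2,\frac32&2,4,5,7,6,4,3,1\\ \hline
\end{array}
\]
Define the \emph{defect} $\delta(\lb)=m(\lb)-\la\lb,\xk\ra$.

\begin{thm}\label{main}
Let $\lb\in Q_+$.
\begin{itemize}
\item[(i)] If $\g$ is simply laced, then $\delta(\lb)=0$ if and only if $\lb$ is self-dual. In particular, $\delta\equiv0$ for $\mathrm D_{2n}$, $\mathrm E_7$, $\mathrm E_8$.
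\item[(ii)] For $\mathrm C_n$, $\delta(\lb)$ is half the number of odd $\lb_i$.
\item[(iii)] For $\mathrm B_n$, $\delta(\lb)=0$ if $\sum\lb_i$ is even. Otherwise $\delta(\lb)=n+1-2\lceil \ell/2\rceil$, where $\ell$ is the number of nonzero $\lb_i$.
\item[(iv)] For $\mathrm D_n$ with $n$ odd, $\delta(\lb)=\max\{|\lb_n|,\,2|\lb_n|-s\}$, where $s=\sum_{i<n/2}(\lb_{2i-1}-\lb_{2i})$.
\item[(v)] For $\mathrm G_2$, $\delta(\lb)=2$ if $a_1=1$, and $\delta(\lb)=0$ otherwise.
\item[(vi)] For $\mathrm F_4$, $\delta(\lb)=0$ if $a_3,a_4$ are even; $\delta(\lb)=3$ if $a_2=a_3=0$ and $a_4$ is odd; and $\delta(\lb)=1$ otherwise.
\item[(vii)] For $\mathrm E_6$, put $p=a_1-a_6$ and $q=a_3-a_5$. Then $\delta(\lb)$ is the largest of the numbers
\begin{gather*}
 \tfrac13|2p+q|,\qquad\tfrac13|p+2q|,\qquad\tfrac13|p-q|,\\
 p-a_5-\lfloor a_4/2\rfloor,\quad -p-a_3-\lfloor a_4/2\rfloor,\quad q-a_6-a_4,\quad -q-a_1-a_4 .
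\end{gather*}
\end{itemize}
\end{thm}

Part (ii) is due to Lecouvey and Lenart \cite{LL}; we include a short proof. Part (i) follows from Theorem~\ref{bound}, Theorem~\ref{spherical} and \eqref{known}, because a homogeneous covariant on $\ov\co$ lifts to $\g$.

For the other parts, the lower bounds come mostly from Section~\ref{cascade}. The upper bounds rest on two remarks. First, covariants can be multiplied, so $\delta(\lb+\lb')\le\delta(\lb)+\delta(\lb')$. Second, let $M$ be the Levi factor of a standard parabolic subgroup $P$. A covariant generates a simple $M$-module, fixed pointwise by the unipotent radical of $P$. We regard it as an $M$-equivariant polynomial map on $\g$ and call it the \emph{$M$-tensor} of the covariant. Apply to several $M$-tensors an equivariant polynomial operation with values in a simple $M$-module. The result is either zero or again the $M$-tensor of a covariant.

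We also use Broer's theorem \cite{Br}. If $V_\lb$ is small, i.e., no weight is twice a root, then its generalised exponents are given by the fake degree of its zero weight space, regarded as a module over the Weyl group.

\subsection*{The classical algebras}
Let $V$ be the defining module and $E\subset V$ the $B$-stable maximal isotropic subspace with weights $\esi_1,\dots,\esi_n$. For $x\in\g$, let $C_k(x)$ be the bilinear form $(u,x^kv)$ on $E$. Its entries are invariant under the unipotent radical of the stabiliser of $E$. Write $C=C_1$, and let $A\in\mathfrak{gl}(E)$ be the diagonal block of $x$. Then $C_2=CA-A^tC$ in types $\mathrm C$ and $\mathrm D$. In type $\mathrm B$, there is an additional term $-cc^t$, where the vector $c$ is a further block of $x$. We view $\lb$ as a Young diagram, and $(1^b)=\esi_1+\dots+\esi_b$ as a column.

\begin{proof}[Proof of {\rm(ii)}]
On $\Sigma_\K$, every coordinate other than the $e_{2\esi_i}$ has excess $\ge1$ and changes the parity of at most two $\lb_i$. This gives the lower bound.

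The map $(C_1,C_2):\g\to\cs^2E^*\oplus\wedge^2E^*$ is dominant. Suppose $\lb$ has $2k$ odd parts, and let $\nu$ be obtained by subtracting $1$ from each of them. Then $\cs_\nu E\subset\cs^{|\nu|/2}(\cs^2E)$ and $\wedge^{2k}E\subset\cs^k(\wedge^2E)$. By Pieri's rule, $\cs_\lb E\subset\cs_\nu E\otimes\wedge^{2k}E$. We get a covariant of degree $|\nu|/2+2k=|\lb|/2+k$.
\end{proof}

\begin{proof}[Proof of {\rm(iii)}]
The element $-1\in O(V)$ acts trivially on $\cs(\g)$. So a copy of $V_\lb$ in $\cs(\g)$ is the simple $O(V)$-module with diagram $\pi$, where $\pi=\lb$ if $|\lb|$ is even. If $|\lb|$ is odd, then $\pi$ is obtained by extending the first column of $\lb$ to length $2n+1-\ell$. This module occurs in $\cs_\nu V$ only if $\pi\subset\nu$, by separation of variables for $O(V)$ \cite[Ch.~3]{Ho}. Now $\cs^d(\wedge^2V)$ is a sum of modules $\cs_\nu V$ with even columns and $\nu_1+\nu_3+\dots=d$. Hence $m(\lb)\ge\pi_1+\pi_3+\cdots$, which is the required lower bound.

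The map $(C_1,C_2):\g\to\wedge^2E^*\oplus\cs^2E^*$ is dominant. Indeed, for $C$ of maximal rank, $CA-A^tC$ runs over all quadratic forms vanishing on $\ker C$, and $cc^t$ supplies the rest. Suppose $\lb$ has $2k$ odd columns, and remove a box from each of them to get $\nu$. Then $\cs_\nu E\subset\cs^{|\nu|/2}(\wedge^2E)$, $\cs^{2k}E\subset\cs^k(\cs^2E)$, and $\cs_\lb E\subset\cs_\nu E\otimes\cs^{2k}E$. This gives a covariant of degree $|\nu|/2+2k=\la\lb,\xk\ra$.

Now let $|\lb|$ be odd. For odd $j\le n$, the wedge power of $x\in\wedge^2V$ lying in $\wedge^{2n+1-j}V\simeq\wedge^jV$ shows that $\delta((1^j))\le n-j$. If $\ell$ is odd, split off the first column of $\lb$, and we are done.

If $\ell$ is even, then $\lb$ has a column of odd length $b<\ell$. Let $E'\subset E$ be the $B$-stable subspace of dimension $\ell$. The $GL(E')$-tensor of the above covariant, with $j=\ell-1$, is a nonzero element $w\in\wedge^{\ell-1}E'^*=E'\otimes\det E'^*$. The form $C|_{E'}$ is generically non-degenerate. Hence the contraction of $w$ with $(C|_{E'})^{\wedge(b+1)/2}$ is nonzero. So $\delta((1^\ell)+(1^b))\le n-\ell+1$, and we split off these two columns.
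\end{proof}

\begin{proof}[Proof of {\rm(iv)}]
Let $n=2k+1$. By duality, we may assume $\lb_n\ge0$. We apply Lemma~\ref{refined} twice with $S=\K=\{\esi_{2i-1}\pm\esi_{2i}\mid i\le k\}$. For $y=(1,0,\dots,1,0,1)$, the set $D$ is empty, and we get $\delta(\lb)\ge\lb_n$. For $y=(0,1,\dots,0,1,2)$, it consists of the roots $\eta=\esi_n-\esi_{2i-1}$, $i\le k$. Take $\gamma_\eta=\esi_{2i-1}-\esi_{2i}$. The matrix is then diagonal and invertible, and we get $\delta(\lb)\ge2\lb_n-s$.

The vector $\kappa=C^{\wedge k}\in E\otimes\det E^*$ generically spans $\ker C$. Hence $w=x\kappa$ lies in $E^\perp=E$, and it equals $A\kappa$. For $1\le i\le k$, the contraction of $w$ with $C^{\wedge i}$ has weight $(1^n)+(1^{2i-1})$ and degree $k+i+1$. The function $(xw,xw)=2\la Aw,Cw\ra$ has weight $2(1^n)$ and degree $2k+4$. Both are nonzero, since $A$ is arbitrary. So these weights have defects at most $1$ and $4$, respectively.

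The diagram $\lb$ has $\lb_n$ columns of length $n$ and $s$ shorter odd columns, and $s+\lb_n$ is even. Pair as many long columns as possible with shorter odd ones, and pair the other long columns with each other. What remains is self-dual. This gives the upper bound.
\end{proof}

\subsection*{The algebras $\mathrm G_2$ and $\mathrm F_4$}
Here $3$ is not an exponent. So every cubic equivariant map $\g\to\g$ is a multiple of $(x,x)x$ and vanishes on nilpotent elements. Let $V$ be an orthogonal module with $\wedge^2V=\g\oplus V_\lb$. Then the $V_\lb$-component of $x^3\in\wedge^2V$ is nonzero at each nilpotent $x$ with $x^3\ne0$ on $V$. Taking for $V$ the adjoint and the smallest nontrivial modules, we obtain cubic covariants of weights
\begin{equation}\label{cubic}
 3\vp_1,\ \vp_1\quad\text{for }\mathrm G_2;\qquad \vp_2,\ \vp_3\quad\text{for }\mathrm F_4 .
\end{equation}

\begin{proof}[Proof of {\rm(v)}]
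The upper bound follows from \eqref{cubic}, Theorem~\ref{bound}(ii) and $m(\theta)=1$. Let $a_1=1$ and $S=\{\theta\}$. The derived group of $L_S$ is $SL_2$. The coordinates on $\Sigma_S$ are $e_\theta$, the elements of $\mathfrak{gl}_2$, the coefficients of a binary cubic, and $e_{-\theta}$. Their excesses are $0,1,\frac32,2$. A covariant of weight $\lb$ restricts to an $SL_2$-highest vector of weight $1$. It is therefore odd in the cubic. It cannot be linear in the cubic and involve nothing else but $e_\theta$. So its excess is at least $\frac52$, whereas $\la\lb,\xk-x_S\ra=\frac12$.
\end{proof}

\begin{proof}[Proof of {\rm(vi)}]
$1^o$. Here $\K=\{\esi_1\pm\esi_2,\,\esi_3\pm\esi_4\}$ and $\xk=(1,0,1,0)$. The coordinates of excess $0$ on $\Sigma_\K$ correspond to the roots in $\K\cup\{\esi_3-\esi_2\}$, which are long. A weight is an integral combination of long roots only if $a_3,a_4$ are even. Hence $\delta(\lb)\ge1$ in all other cases.

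$2^o$. Let $a_2=a_3=0$ and let $a_4$ be odd. Take $S=\{\esi_1\pm\esi_2\}$, so that $x_S=(1,0,0,0)$ and $\la\lb,x_S\ra=\la\lb,\xk\ra$. A covariant of weight $\lb$ restricts to an invariant of $(L_S,L_S)=\mathrm{Spin}_5$ on $\Sigma_S$. Call a weight odd if the sum of its first two $\esi$-coordinates is odd. Then $\lb$ is odd. The odd coordinates form two $5$-dimensional modules, of excess $1$ and $2$, and a spin module, of excess $\frac32$. The even coordinates of excess $\le1$ are the invariants $e_\beta$, $\beta\in S$, of excess $0$, and the elements of $\mathfrak{so}_5\oplus\bk^2$, of excess $1$. So an odd monomial of excess $\le2$ contains, besides the $e_\beta$, one odd coordinate and at most one from $\mathfrak{so}_5\oplus\bk^2$. There is no invariant of this form. Hence $\delta(\lb)\ge3$.

$3^o$. The weights $\vp_1,\vp_2,2\vp_3,2\vp_4$ have defect $0$, and $\delta(\vp_3)=1$ by \eqref{cubic}. The module $V_{\vp_4}$ is small, with generalised exponents $4,8$, so $\delta(\vp_4)=3$. It remains to find covariants of weights $\vp_3+\vp_4$, $\vp_2+\vp_4$, $2\vp_3+\vp_4$ in degrees $4$, $5$, $6$.

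Let $M$ have simple roots $\ap_1,\ap_2,\ap_3$. The $M$-tensor of $e_\theta$ is a generically non-isotropic vector in $\bk^7$. That of the cubic covariant of weight $\vp_3$ is a nonzero spinor. Their Clifford product is nonzero. It has degree $4$ and weight $\vp_1+\vp_3-\ap_1-\ap_2-\ap_3=\vp_3+\vp_4$.

Let $f\in\cs^2(\ut)$ be the covariant of weight $2\vp_4$. Its restriction to $\Sigma_{\{\theta\}}$ is a nonzero multiple of $e_\theta e_{\esi_1-\esi_2}$. So if $M$ has simple roots $\ap_3,\ap_4$, the $M$-tensor of $f$ is a generic ternary quadratic form. Contracting it with the $M$-tensor of weight $\vp_3$, we get a covariant of degree $5$ and weight $2\vp_4+\vp_3-\ap_3-\ap_4=\vp_2+\vp_4$. If $M$ has the single simple root $\ap_4$, the $M$-tensor of $f$ is a generic binary quadratic form. Contracting it with the $M$-tensor of weight $\vp_3+\vp_4$, we get a covariant of degree $6$ and weight $\vp_3+3\vp_4-\ap_4=2\vp_3+\vp_4$.
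\end{proof}

\subsection*{The algebra $\mathrm E_6$}
We abbreviate $\ap_3+\ap_4+\ap_5$ to $[345]$, and so on.

\begin{proof}[Proof of {\rm(vii)}]
$1^o$. \emph{Lower bounds.} For a root, the pair $(p,q)$ is zero or one of $\pm(1,1)$, $\pm(2,-1)$, $\pm(1,-2)$. On $\Sigma_\K$, all excesses are integers, and a coordinate with $(p,q)\ne0$ has positive excess by Lemma~\ref{bessel}. This gives the first three bounds. By duality, only two of the other four need proof. We use Lemma~\ref{refined}, specifying $y$ by the numbers $\la\vp_i,y\ra$.

For $\delta(\lb)\ge p-a_5-a_4/2$, take $y=(2,1,2,\frac52,1,0)$ and $S=\{\theta,[13456]\}$. The values of $y$ on the simple roots are $2,-\frac12,-\frac12,1,-\frac12,-1$. Then $D=\{-[56],-[23456]\}$. We choose $\gamma_\eta=[5],[3]$, respectively. The matrix is diagonal and invertible. As $\delta(\lb)$ is an integer, we may replace $a_4/2$ by $\lfloor a_4/2\rfloor$.

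For $\delta(\lb)\ge q-a_6-a_4$, take $y=(1,1,3,2,1,0)$ and $S=\{\theta\}$. The values on the simple roots are $-1,0,3,-1,0,-1$. The set $D$ and our choices are as follows.
\[
\begin{array}{c|cccccc}
\eta&[3]&[13]&[34]&[345]&-[456]&-[2456]\\ \hline
\gamma_\eta&[456]&[4]&[1]&[6]&[45]&[56]\\
\eta+\gamma_\eta&[3456]&[134]&[134]&[3456]&-[6]&-[24]
\end{array}
\]
The diagonal entries of the matrix are nonzero. The only other nonzero entry comes from $[34]+[56]=[3456]$. So the matrix is invertible.

$2^o$. \emph{Covariants.} We claim the following bounds, and hence those for the dual weights.
\begin{equation}\label{e6}
\begin{array}{c|ccccccc}
\lb&\vp_1{+}\vp_3&2\vp_1{+}\vp_5&2\vp_3{+}\vp_6&3\vp_1&3\vp_3&3\vp_1{+}2\vp_4&3\vp_3{+}\vp_4\\ \hline
m(\lb)\le&4&5&6&6&9&11&11\\
\delta(\lb)\le&1&1&1&3&3&2&2
\end{array}
\end{equation}
The modules with highest weights $\vp_1+\vp_6$, $\vp_1+\vp_3$, $3\vp_1$ are small. Their zero weight spaces are $\phi_{20,2}$, $\phi_{64,4}$, $\phi_{24,6}$ \cite{Re}, with fake degrees $t^2+t^3+\cdots$, $t^4+t^5+\cdots$, $t^6+\cdots$ \cite{BL}. This settles $\vp_1+\vp_3$ and $3\vp_1$.

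Let $M$ have simple roots $\ap_1,\ap_3,\ap_5,\ap_6$. We have $M$-tensors $F_2,F_3$ of weight $\vp_1+\vp_6$ and $R_4,R_5$ of weight $\vp_1+\vp_3$, the subscript being the degree. The $F_i$ are $3\times3$ matrices on which the two factors $SL_3$ act from the two sides. The $R_i$ lie in the adjoint module of the first factor.

To compute them, we restrict to
$\Sigma'=\{\xi\in\Sigma_{\{\theta\}}\mid\xi(e_\theta)=1,\ \xi(\theta^\vee)=0\}$.
No covariant vanishes there, since $TU_\theta{\cdot}\Sigma'$ is dense in $\Sigma_{\{\theta\}}$. The derived group $SL_6$ of $L_{\{\theta\}}$ acts on $\Sigma'$. The coordinates are $A\in\mathfrak{sl}_6$, $\psi\in\wedge^3\bk^6$ and $e_{-\theta}$, of excess $1,\frac32,2$. The tensors $F_2,F_3,R_4,R_5$ have excess $1,2,\frac52,\frac72$. In the first three cases, the $SL_6$-module in question occurs only once with the given excess. Write $A=\bigl(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\bigr)$ in $3\times3$ blocks. Then, up to nonzero scalars,
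\[
 F_2=b,\qquad F_3=ab+bd,\qquad\text{the highest entry of $R_4$ is }\sum\nolimits_jA_{1j}\psi_{12j}.
\]
Hence the $2\times2$ minor of weight $2(\vp_1+\vp_6)-\ap_6=2\vp_1+\vp_5$, formed from the first rows of $F_2$ and $F_3$, is nonzero. As $F_2$ is generically invertible, the component of $R_4\otimes F_2$ of weight $2\vp_1+\vp_3+\vp_6-\ap_1=2\vp_3+\vp_6$ is nonzero too.

Let $R,R'\in\mathfrak{sl}_3$ be linearly independent, with $R$ regular semisimple. Diagonalising $R$, one sees that the cubic form $\det(v,Rv,R'v)$ is nonzero. The same holds for the transposes. Thus both $10$-dimensional components of $R\wedge R'$ are nonzero. We apply this twice.

Let $R_7$ be the traceless part of $F_3\,\mathrm{adj}(F_2)$. It has weight $\vp_1+\vp_3+\vp_4$. Take $b=1$ and $\psi_{123}=1$, with all other coordinates of $\psi$ equal to zero. Then $R_4$ is the traceless part of $a$, and $R_7=a+d$. So $(R_4,R_7)$ is a generic pair. Therefore $R_4\wedge R_7$ yields covariants of degree $11$ and weights $3\vp_1+2\vp_4$ and $3\vp_3+\vp_4$.

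Next, suppose $R_5=\varphi R_4$ on $\Sigma'$, for a rational function $\varphi$. The highest entry of $R_4$ is irreducible and does not divide the others. So $\varphi$ is a polynomial of excess $1$, i.e., a linear form in $A$. As a ratio of highest vectors, it is an $SL_6$-highest vector of weight $0$, which is impossible. Hence $R_4\wedge R_5$ yields a covariant of degree $9$ and weight $2(\vp_1+\vp_3)-\ap_1=3\vp_3$. This proves \eqref{e6}.

$3^o$. \emph{Upper bound.} Since $\lb\in Q$, we have $p\equiv q\pmod3$. Up to duality, one of the following cases occurs, with integers $u,v\ge0$. In each case, $u+v$ is the largest of the first three numbers in (vii).

(a) $(p,q)=u(2,-1)+v(1,-2)$. Then $\lb-u(2\vp_1+\vp_5)-v(\vp_1+2\vp_5)$ is dominant and self-dual. So $\delta(\lb)\le u+v$.

(b) $(p,q)=u(1,1)+v(2,-1)$. Put $k=\max\{0,v-a_5\}$. Then $k\le\min\{u,v\}$, and
\[
 \lb-(u-k)(\vp_1+\vp_3)-(v-k)(2\vp_1+\vp_5)-3k\vp_1
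\]
is dominant and self-dual. Attach $2\vp_4$ to as many of the $k$ copies of $3\vp_1$ as possible. We get
$\delta(\lb)\le u+v+\max\{0,\,k-\lfloor a_4/2\rfloor\}=\max\{u+v,\ p-a_5-\lfloor a_4/2\rfloor\}$.

(c) $(p,q)=u(1,1)+v(-1,2)$. Argue as in (b), with $k=\max\{0,v-a_6\}$ and the weights $2\vp_3+\vp_6$, $3\vp_3$, $3\vp_3+\vp_4$. We get $\delta(\lb)\le\max\{u+v,\ q-a_6-a_4\}$.
\end{proof}

\section{An application to compact Lie algebras}\label{appl}

Let $\bk=\mathbb C$, let $\mathfrak k$ be the compact form of $\g$ compatible with $\te$, and let $x\mapsto -x^*$ be the conjugation fixing $\mathfrak k$. Put $|x|^2=(x,x^*)$. For $C\in\mathfrak k$, let $C_+$ be the dominant element of $\te_{\mathbb R}\simeq\te^*_{\mathbb R}$ conjugate to $iC$.

\begin{thm}
If $C=[A,B]$ with $A,B\in\mathfrak k$, then $|A|\,|B|\ge\la C_+,\xk\ra$. If $C$ is conjugate to $-C$, then equality holds for some $A,B$. If $w_0=-1$, then the moment polytope of $\mathbb P(\g)$ is the simplex cut out of the Weyl chamber by $\la\lb,\xk\ra\le1$.
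\end{thm}
\begin{proof}
The moment map of $\mathbb P(\g)$ is $x\mapsto[x,x^*]/|x|^2$. By Mumford's theorem \cite[Appendix]{Ne}, its image meets the Weyl chamber in the closure of $\{\lb/d\mid V_\lb\subset\cs^d(\g),\ d>0\}$, and this set is convex. By Theorem~\ref{bound}, it lies in the simplex. Rescale $A,B$ so that $|A|=|B|$, and put $x=A+iB$. Then $[x,x^*]=2iC$ and $|x|^2=2|A|\,|B|$. This gives the inequality.

A self-dual dominant $\lb\in\te^*_{\mathbb R}$ equals $\sum_{\beta\in\K}c_\beta\beta$, with $c_\beta=\la\lb,\beta^\vee\ra/2\ge0$. Take $|e_\beta|=1$ and $x=\sum\sqrt{c_\beta}\,e_\beta$. By strong orthogonality, $[x,x^*]=\lb$ and $|x|^2=\la\lb,\xk\ra$. For $\lb=2C_+$, the real and imaginary parts of $x$ give the equality. If $w_0=-1$, the same formula shows that the polytope contains the facet $\la\lb,\xk\ra=1$. It also contains $0$, and so it is the whole simplex.
\end{proof}

\end{document}
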